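\documentclass[11pt,oneside]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\bbR{\mathbb R}
\newcommand\bbC{\mathbb C}
\newcommand\bE{\boldsymbol E}
\newcommand\bH{\boldsymbol H}
\newcommand\bA{\boldsymbol A}
\newcommand\bn{\boldsymbol n}
\newcommand\ba{\boldsymbol a}
\newcommand\In{\mathrm{inc}}
\newcommand\Sc{\mathrm{scat}}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cS{\mathcal S}
\newcommand\cL{\mathcal L}
\newcommand\cV{\mathcal V}
\newcommand\Div{\operatorname{Div}}
\newcommand\pair[2]{\langle #1,#2\rangle}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\title{The Decoupled Potential Integral Equation on Lipschitz Conductors:
Invertibility and Frequency-Explicit Bounds}
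\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The decoupled potential integral equation (DPIE) of Vico, Greengard, Ferrando and
Gimbutas obtains the field scattered by a perfect conductor from two independent
equations for the Lorenz gauge potentials. Its vector part was shown to be
invertible for smooth conductors and a small coupling constant $\eta$, and
invertibility without smallness was conjectured. We prove the conjecture for every
bounded Lipschitz conductor with connected exterior, of any genus: the DPIE is
invertible on $L^2$ at all wavenumbers $k\ge0$ if and only if $\Re\eta\ne0$.
The decoupled potentials yield the scattered Maxwell field, with estimates up to
the boundary that are uniform in the static limit. We also bound the inverse of
the scaled DPIE at high frequency, with no assumption on trapping. Its norm exceeds
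$t$ on a subset of $[1,k_{\max}]$ of measure at most $Ck_{\max}^3/t$, and is
therefore $O(k^3\log^2k)$ outside a set of wavenumbers of arbitrarily small
measure.
\end{abstract}

\section{Introduction}

We study the scattering of an electromagnetic wave with time dependence
$e^{-i\omega t}$ by a perfect conductor $D$ whose boundary $\Gamma$ may have edges
and corners. In the exterior domain $\Omega=\bbR^3\setminus\overline D$, with
constants $\epsilon,\mu>0$, the fields obey
\begin{equation}\label{maxwell}
\nabla\times\bE=i\omega\mu\bH,\qquad \nabla\times\bH=-i\omega\epsilon\bE,\qquad
\nabla\cdot\bE=\nabla\cdot\bH=0 .
\end{equation}
Given an incident field, one looks for an outgoing scattered field such that
\begin{equation}\label{pec}
\bn\times(\bE^{\In}+\bE^{\Sc})=0,\qquad \bn\cdot(\bH^{\In}+\bH^{\Sc})=0
\qquad\text{on }\Gamma,
\end{equation}
where $\bn$ is the unit normal pointing into $\Omega$. The wavenumber is
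$k=\omega\sqrt{\epsilon\mu}$.

\subsection{The decoupled potentials}

In the Lorenz gauge the fields are written as
\begin{equation}\label{lorenz}
\bE=i\omega\bA-\nabla\phi,\qquad \bH=\mu^{-1}\nabla\times\bA,\qquad
\nabla\cdot\bA=i\omega\mu\epsilon\phi,
\end{equation}
where $\bA$ and $\phi$ solve the Helmholtz equation. The main theorem of Vico,
Greengard, Ferrando and Gimbutas \cite{VGFG} says that, for a smooth conductor,
$\bA^{\Sc}$ and $\phi^{\Sc}$ can be found from two separate boundary value
problems. Both remain well posed at $\omega=0$, whatever the genus of $\Gamma$.
Combined layer potentials with a coupling constant $\eta$ turn these problems into
the {\em decoupled potential integral equation} (DPIE).

The vector part of the DPIE has the form $\frac12I+L+i\eta R$, together with
finitely many constraints. On a smooth surface $L$ is compact but $R$ is not.
Existence is proved in \cite{VGFG} by a Neumann series, for small $|\eta|$, and
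the general case is left as a conjecture \cite[Section 7]{VGFG}. The high
frequency behavior is examined there only for the sphere. The journal version adds
a regularizing operator. The later solver \cite{VGOR} omits it, typically takes
$\eta=1$, and supports this choice by experiment.

For smooth boundaries, the vector equation without constraints goes back to Knauff
and Kress \cite{KK}, and Kress \cite{Kress} treated it by regularizing the singular
integral operator. We claim no novelty for the Fredholm property in that case.
The difficulty is different on a Lipschitz surface. There $L$ is no longer compact,
the symbol calculus is unavailable, and even the scalar double layer equation need
not be coercive up to a compact perturbation \cite{CS}.

Much is known about other equations on such surfaces. The scalar combined field
operator is invertible \cite{CGLS}. The $L^2$ theory of the magnetic dipole
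operator and of the associated boundary value problems is due to Mitrea, Mitrea and
Pipher \cite{MMP}. A regularized combined field equation for $k>0$ is given in
\cite{BH}, formulations for the vector Helmholtz operator are analyzed away from
resonances in \cite{SH}, and the low frequency limit of the Maxwell system itself
is studied in \cite{OP}. Related formulations have recently been proposed in
\cite{ORC,PT}. To our knowledge, none of this work covers the operator
$\frac12I+L+i\eta R$ on a nonsmooth surface when $\eta$ is not small.

\begin{remark}
At high frequency, trapped rays can make the inverse of a combined field operator
exponentially large along a sequence of wavenumbers \cite{BCGLL}. For sound-soft
Lipschitz obstacles in $\bbR^3$, Lafontaine, Spence and Wunsch \cite{LSW} showed
that the cut-off resolvent is nevertheless $O(k^{15/2+s})$, for any $s>0$, outside
a set of wavenumbers of small measure. Chandler-Wilde and Sadeghi lowered this to
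$O(k^{6+s})$ for all compact obstacles, and deduced the bound $O(k^{8+s})$ for the
inverse of a first kind acoustic integral operator \cite[Section 2.1]{CSa}.
We know of no such estimate for a Maxwell boundary integral equation.
\end{remark}

\subsection{Lipschitz conductors and arbitrary coupling}

We prove three results, for the DPIE without regularization and for any bounded
Lipschitz conductor with connected exterior. First, the DPIE is invertible at every
$k\ge0$ whenever $\Re\eta\ne0$, and this condition on $\eta$ is necessary
(Theorem \ref{invert}). Second, the main theorem of \cite{VGFG} holds in this
generality, with control of the fields up to the boundary and continuity at
$\omega=0$ (Theorem \ref{main}). Third, the scaled DPIE operator $\cA_k$ satisfies
\[
\big|\{k\in[1,k_{\max}]:\ \|\cA_k^{-1}\|>t\}\big|\le C\,k_{\max}^3/t
\qquad\text{for all }t>0,\ k_{\max}\ge1
\]
(Theorem \ref{high}).

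The first result rests on an exact factorization. After a Hodge-type reduction, the
coupling enters only through $\eta^{-1}\Lambda^2-\eta\Delta_\Gamma$, where
$\Lambda$ is the interior Dirichlet-to-Neumann map. The real part of this operator
has a sign as soon as $\Re\eta\neq0$. For the third result, we show that only the
resolvent within about a wavelength of $\Gamma$ matters, and that the spectral
measure up to frequency $k$ has trace $O(k^2)$ in that layer.

Section \ref{prel} collects the potential theory we need. Section \ref{theory}
treats uniqueness, existence and stability, Section \ref{em} returns to the Maxwell
equations, and Section \ref{hf} concerns high frequencies. The two longer proofs
are in the appendices.

\section{Preliminaries}\label{prel}

Throughout, $D\subset\bbR^3$ is a bounded open set with Lipschitz boundary and
$\Omega$ is connected. The components of $D$ are $D_1,\dots,D_N$, and $\chi_j$ is
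the characteristic function of $\Gamma_j=\partial D_j$. The symbols $L^2$, $H^{\pm1}$
and $L^2_t$ (tangential fields) denote spaces on $\Gamma$. The pairing
$\pair\cdot\cdot$ on $\Gamma$ is {\em bilinear}, and transposes refer to it. We
write $\|\cdot\|$ for $L^2(\Gamma)$ norms and operator norms, and $\|\cdot\|_G$ for
the norm in $L^2(G)$, where $G=D$ or $\Omega$. The surface divergence
$\Div:L^2_t\to H^{-1}$ is minus the transpose of $\nabla_\Gamma$, and
$\Delta_\Gamma=\Div\nabla_\Gamma$. Constants implied by $\lesssim$ depend only on
$D$ and $\eta$.

Let $\delta(x)=\operatorname{dist}(x,\Gamma)$ and fix a large aperture $\alpha$.
The nontangential maximal function of $U$, defined in $G$, is
\[
U^*(y)=\sup\{|U(x)|:\ x\in G,\ |x-y|<\alpha\delta(x),\
\delta(x)<\operatorname{diam}D\}.
\]
Nontangential limits from $\Omega$ and $D$ carry the superscripts $+$ and $-$, and
$[U]=U^+-U^-$. For $0<t\le\operatorname{diam}D$, $\kappa\ge1$ and
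$W\in H^1(\Omega)$, we have the standard inequalities
\begin{gather}
\int_{G\cap\{\delta<t\}}|U|^2\lesssim t\|U^*\|^2,\qquad
\int_{\Omega\cap\{\delta<t\}}|W|^2\lesssim t\|W\|^2+t^2\|\nabla W\|_\Omega^2,
\label{layer}\\
\|W\|^2\lesssim\kappa\|W\|_\Omega^2+\kappa^{-1}\|\nabla W\|_\Omega^2 .
\label{trace}
\end{gather}

\subsection{Layer potentials}

It is useful to allow complex wavenumbers with $\Re k\ge0$ and $\Im k\ge0$. Let
$g_k(x)=e^{ik|x|}/(4\pi|x|)$, let $S_k[\rho]$ be the single layer potential with
kernel $g_k$, and let $D_k[\rho]=-\nabla\cdot S_k[\bn\rho]$ be the double layer
potential. The static boundary operators are defined by
\[
S\rho=S_0[\rho]|_\Gamma,\qquad D_0[\rho]^\pm=(\pm\tfrac12+K)\rho,\qquad
\partial_nS_0[\rho]^\pm=(\mp\tfrac12+K')\rho,
\]
so that $K'$ is the transpose of $K$.

\begin{thm}[\cite{CMM,Ver}; see also {\cite[Section 2]{CGLS}}]\label{known}
For $\rho\in L^2$, the functions $S_k[\rho]$ and $\nabla S_k[\rho]$ have
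nontangential limits almost everywhere from both sides, and their maximal
functions have $L^2$ norm at most $C_k\|\rho\|$. The first has no jump, and the
second has jump $-\bn\rho$. The operator $S$ is an isomorphism $L^2\to H^1$ and
$H^{-1}\to L^2$, and $KS=SK'$. The operators $\pm\frac12+K$ are Fredholm of index
zero on $L^2$ and $H^1$, and so are $\pm\frac12+K'$ on $L^2$ and $H^{-1}$.
\end{thm}

For bounded $k,k'$ and $x$, the kernel $g_k-g_{k'}$ and its gradient are
$O(|k-k'|)$, and its second derivatives are $O(|k-k'|/|x|)$. Hence $S_k$ and
$\nabla(S_k-S_0)$ map $L^2$ boundedly into $H^1$. These maps, and the potentials in
Theorem \ref{known} measured by their maximal functions, are norm continuous in $k$.
For $u\in H^1$ and $\ba\in L^2_t$, integration by parts gives the usual identities
off $\Gamma$:
\begin{equation}\label{ident}
\begin{gathered}
\nabla D_k[u]=\nabla\times S_k[\bn\times\nabla_\Gamma u]+k^2S_k[\bn u],\qquad
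\nabla\cdot S_k[\ba]=S_k[\Div\ba],\\
\nabla\times\nabla\times S_k[\ba]=\nabla S_k[\Div\ba]+k^2S_k[\ba].
\end{gathered}
\end{equation}

\subsection{Regular potentials and Green's identities}

We treat the scalar and vector potentials together, using the notation below.
The scale $\sigma>0$ is a parameter, and the subscript $t$ denotes the tangential
part.
\begin{center}
\renewcommand\arraystretch{1.3}
\begin{tabular}{c|cc}
\hline
 & Scalar & Vector\\ \hline
$dU$ & $\nabla U$ & $(\nabla\times U,\ \nabla\cdot U)$\\
$\gamma_0U$ & $U$ & $(\bn\times U,\ \sigma^{-1}\nabla\cdot U)$\\
$\gamma_1U$ & $\sigma^{-1}\partial_nU$ & $(\sigma^{-1}(\nabla\times U)_t,\ -\bn\cdot U)$\\
$\beta(U,V)$ & $\int_\Gamma V\partial_nU$ &
 $\int_\Gamma(\bn\times V)\cdot\nabla\times U+(\bn\cdot V)\nabla\cdot U$\\
$X$ & $L^2$ & $L^2_t\times L^2$\\
$X^1$ & $H^1$ & $\{(\ba,\rho)\in X:\Div\ba\in L^2\}$\\
$e_j$ & $\chi_j$ & $(0,\chi_j)$\\
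$\cS\varphi$ & $-\sigma S_k[\varphi]$ & $\sigma S_k[\bn\times\ba]+\nabla S_k[\rho]$\\
$\cD\varphi$ & $D_k[\varphi]$ & $\nabla\times S_k[\ba]-\sigma S_k[\bn\rho]$\\
\hline
\end{tabular}
\end{center}
In the vector case $\varphi=(\ba,\rho)$, and $X^1$ has the graph norm. We put
$\gamma U=(\gamma_0U,\gamma_1U)$. If $W\in(H^1)^3$, then $\Div(\bn\times W)$ is a
combination of tangential derivatives of $W$ with bounded coefficients, so it lies
in $L^2$. In particular, $X^1$ is dense in $X$.

\begin{definition}
A {\em regular potential} in $G$ with source $F\in C_c^\infty(G)$ is a smooth
solution of $(\Delta+k^2)U=F$ such that $U$ and $dU$ have maximal functions in
$L^2$ and nontangential limits almost everywhere. If $G=\Omega$, we also require
each Cartesian component to be outgoing. This means the Sommerfeld condition for
$k>0$, decay $O(1/|x|)$ for $k=0$, and exponential decay for $\Im k>0$. The source
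is zero unless it is mentioned.
\end{definition}

For $k>0$ the componentwise condition is equivalent to the vector radiation
condition of \cite{VGFG}, and for Maxwell fields to the Silver--M\"uller condition
\cite[Chapter 4]{CK}.

The divergence theorem applies to regular potentials: one approximates $\Gamma$ by
smooth surfaces as in \cite{Ver} and uses dominated convergence. In particular,
their nontangential limits agree with the weak traces, and
$\Div(\bn\times U)=-\bn\cdot\nabla\times U$ in the vector case. Thus
$\gamma_0U\in X^1$. Moreover,
\begin{equation}\label{green1}
\int_D(\Delta U\cdot V+dU\cdot dV)=\beta(U,V).
\end{equation}
Here $V$ may also be conjugated or multiplied by a Lipschitz function. In $\Omega$
the sign of $\beta$ is reversed and there is a term at infinity. Note that
\begin{equation}\label{skew}
\beta(U,V)-\beta(V,U)=
\sigma\big(\pair{\gamma_1U}{\gamma_0V}-\pair{\gamma_0U}{\gamma_1V}\big).
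\end{equation}
On a large sphere, the vector form of \eqref{skew} is the sum of the scalar forms
for the components, because both equal $\int(\Delta U\cdot V-U\cdot\Delta V)$ over
the ball for any smooth extensions. Consequently, regular potentials $U,V$ in
$\Omega$ with sources $F,F'$ satisfy
\begin{equation}\label{green2}
\int_\Omega(U\cdot F'-F\cdot V)=
\sigma\big(\pair{\gamma_1U}{\gamma_0V}-\pair{\gamma_0U}{\gamma_1V}\big).
\end{equation}

By Theorem \ref{known} and \eqref{ident}, $\cS\psi$ is regular on both sides of
$\Gamma$ for $\psi\in X$, and so is $\cD\varphi$ for $\varphi\in X^1$. Their jumps
are
\begin{equation}\label{jumps}
[\gamma\cS\psi]=(0,\psi),\qquad[\gamma\cD\varphi]=(\varphi,0).
\end{equation}
The operators $\gamma_0^\pm\cD$ are bounded on all of $X$. A regular potential in
$D$ is given by Green's representation $U=-\cS\gamma_1^-U-\cD\gamma_0^-U$.

Finally, let $U$ be a regular vector potential in $\Omega$, possibly with a source,
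such that $\bn\times U=0$. Its extension by zero has a surface charge $\bn\cdot U$
and no surface curl. Hence
\begin{equation}\label{extend}
W=1_\Omega U+\nabla S_0[\bn\cdot U]\quad\text{satisfies}\quad
dW=1_\Omega\,dU\quad\text{as distributions on }\bbR^3 .
\end{equation}

\section{Scattering theory on Lipschitz conductors}\label{theory}

\subsection{Modified Dirichlet problems}

The next two definitions are those of \cite{VGFG}, in the present notation.

\begin{definition}
The {\em modified Dirichlet problem} with data $(f,b)\in X^1\times\bbC^N$ asks for
a regular potential $U$ in $\Omega$ and a vector $v=v(U)\in\bbC^N$ such that
\begin{equation}\label{mdp}
\gamma_0U=f+\sum_jv_je_j,\qquad\pair{\gamma_1U}{e_j}=b_j\quad(1\le j\le N).
\end{equation}
\end{definition}

\begin{definition}
The {\em DPIE} is the system $\cA_k(\varphi,v)=(f,b)$ obtained by inserting
$U=(\cD+i\eta\cS)\varphi$ in \eqref{mdp}. Thus
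\[
\cA_k(\varphi,v)=\Big(T\varphi-\sum_jv_je_j,\ \big(\ell_j(\varphi)\big)_{j=1}^N\Big),
\qquad T\varphi=\gamma_0^+U,\quad\ell_j(\varphi)=\pair{\gamma_1^+U}{e_j}.
\]
\end{definition}

Up to the signs of $v_j$ and $b_j$, the choice $\sigma=1$ gives the equations
called DPIEs and DPIEv in \cite{VGFG}, and the choice $\sigma=k$, $\eta=1$ gives
their scaled versions. (The entry $L_{11}$ printed there should read
$\bn\times\nabla\times S_k$.) The functionals $\ell_j$ are first defined on $X^1$.
The following lemma extends them to $X$.

\begin{lemma}\label{transp}
Let $\cB=i\eta\gamma_0^--\gamma_1^-$. Then
$\ell_j(\varphi)=-\pair\varphi{\cB\cD e_j}$, the operator $\cA_k$ is bounded on
$X\times\bbC^N$, and its transpose is
\begin{equation}\label{At}
\cA_k^t(\psi,c)=\Big(\cB V,\ \big(-\pair\psi{e_j}\big)_{j=1}^N\Big),\qquad
V=\cS\psi-\sum_jc_j\cD e_j .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi\in X^1$ and $U=(\cD+i\eta\cS)\varphi$. Write $\{\gamma U,\gamma V\}$
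for the expression in parentheses in \eqref{skew}. By Green's identities,
$\{\gamma^\pm U,\gamma^\pm V\}=0$. Subtracting these two relations gives
$\{\gamma^+U,[\gamma V]\}+\{[\gamma U],\gamma^-V\}=0$. By \eqref{jumps},
$[\gamma U]=(\varphi,i\eta\varphi)$ and $[\gamma V]=(-\sum c_je_j,\psi)$, so that
\[
\pair{T\varphi}\psi+\sum_jc_j\ell_j(\varphi)=\pair\varphi{\cB V}.
\]
All three assertions follow, since $X^1$ is dense in $X$.
\end{proof}

\subsection{Uniqueness}

For $k>0$, the argument below is that of \cite{VGFG}.

\begin{thm}\label{uniq}
The scalar and vector modified Dirichlet problems have at most one solution.
\end{thm}

\begin{proof}
If the data vanish, then $\beta(U,\overline U)=0$. For $k>0$ it follows that
$\Im\int_{|x|=R}\overline U\cdot\partial_rU=0$ for large $R$. The radiation
condition, Rellich's lemma and the connectedness of $\Omega$ give $U=0$. In the
other cases there is no term at infinity in Green's first identity, so
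$\|dU\|_\Omega^2=k^2\|U\|_\Omega^2$ for $\Im k>0$, and $dU=0$ for $k=0$. This gives
$U=0$, except in the vector case at $k=0$.

In that case, the field $W$ in \eqref{extend} is harmonic in $\bbR^3$ and decays,
so it vanishes. Then $u=S_0[\bn\cdot U]$ is constant in each $D_j$, and
$\nabla u=-U$ in $\Omega$. Hence $u$ solves the scalar problem with zero data, and
$U=0$. In all cases $U=0$ implies $v=0$.
\end{proof}

\begin{lemma}\label{imped}
Let $V$ be a regular potential in $D$. Suppose that
\begin{equation}\label{adm}
\Re\eta>0,\qquad\text{or}\qquad\Re\eta\ne0\ \text{ and }\ k\ge0 .
\end{equation}
If $\cB V=0$, then $\gamma^-V=0$. If $k$ and $\eta$ are real, then
$\|\cB V\|^2=\eta^2\|\gamma_0^-V\|^2+\|\gamma_1^-V\|^2$.
\end{lemma}

\begin{proof}
By \eqref{green1} and \eqref{skew},
$\sigma\Im\pair{\gamma_1^-V}{\overline{\gamma_0^-V}}=-\Im(k^2)\|V\|_D^2$.
If $\gamma_1^-V=i\eta\gamma_0^-V$, the left side is
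$\sigma\Re\eta\,\|\gamma_0^-V\|^2$, which proves the first claim. If $k$ and $\eta$
are real, the same identity shows that the cross term in $\|\cB V\|^2$ is zero.
\end{proof}

\subsection{Existence and stability}

The next theorem replaces the Neumann series of \cite{VGFG}.

\begin{thm}\label{fred}
Let $\Re\eta\ne0$; in the scalar case, $\eta$ may be arbitrary. Then $T$ is
Fredholm of index zero on $X$. It is bounded on $X^1$, and if $\varphi\in X$ and
$T\varphi\in X^1$, then $\varphi\in X^1$. On both spaces it is norm continuous in
$(k,\eta,\sigma)$.
\end{thm}

\begin{proof}
The proof is given in Appendix \ref{appA}.
\end{proof}

\begin{thm}\label{invert}
Under condition \eqref{adm}, the scalar and vector operators $\cA_k$ are
invertible on $X\times\bbC^N$ and on $X^1\times\bbC^N$. Their inverses are norm
continuous in $(k,\eta,\sigma)$. In particular, for fixed $\eta$ and $\sigma$ they
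are uniformly bounded for $0\le k\le k_{\max}$.

Conversely, if $\Re\eta=0$ and $\sigma$ is fixed, the scalar operator is singular
at infinitely many $k>0$.
\end{thm}

\begin{proof}
The operator $\cA_k$ is a finite rank perturbation of $T\oplus I$, so it is
Fredholm of index zero. Suppose that $\cA_k^t(\psi,c)=0$, and let $V$ be as in
\eqref{At}. Lemma \ref{imped} gives $\gamma^-V=0$. By \eqref{jumps},
\[
\gamma_0^+V=-\sum_jc_je_j,\qquad\gamma_1^+V=\psi,\qquad\pair\psi{e_j}=0 .
\]
Theorem \ref{uniq} now gives $V=0$ in $\Omega$, so $c=0$ and $\psi=0$. Thus $\cA_k$
is invertible on $X\times\bbC^N$. Since $e_j\in X^1$, Theorem \ref{fred} shows that
it is also a bounded bijection of $X^1\times\bbC^N$. Continuity of the inverses
follows from that of $\cA_k$.

If $\Re\eta=0$, the Robin condition $\partial_nu=i\eta\sigma u$ is self-adjoint,
and the Robin Laplacian in $D$ has infinitely many eigenvalues $k^2>0$. Let $u$ be
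an eigenfunction and $\varphi=u|_\Gamma$. By Green's representation,
$(\cD+i\eta\cS)\varphi$ equals $-u$ in $D$ and zero in $\Omega$. Hence
$\varphi\ne0$ and $T\varphi=0$. Then $\varphi\in H^1$ by Theorem \ref{fred}, and
$\ell_j(\varphi)=0$. So $(\varphi,0)$ is a null vector.
\end{proof}

It follows that \eqref{mdp} is uniquely solvable for every $k$ in the closed first
quadrant. The same is true with a source $F\in C_c^\infty(\Omega)$, as one sees by
subtracting the smooth particular solution $-g_k*F$.

\begin{remark}
If $\Gamma$ is $C^\infty$, then $T$ is a classical pseudodifferential operator of
order zero. It is elliptic because it is Fredholm on $L^2$. Theorem \ref{invert}
then gives invertibility on the H\"older spaces used in \cite{VGFG} as well.
\end{remark}

\section{Electromagnetic scattering and the decoupled potentials}\label{em}

To recover a Maxwell field, we must show that the Lorenz gauge survives the
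decoupling. The proof in \cite{VGFG} takes a normal derivative of $\nabla\cdot\bA$,
whose existence is not evident on a Lipschitz surface. We obtain it by duality.

\begin{lemma}\label{divA}
Let $\bA$ be a regular vector potential in $\Omega$ with source $F$, and suppose
that $(\nabla\cdot\bA)^+\in H^1$. Then $\nabla\cdot\bA$ is a regular scalar
potential with source $\nabla\cdot F$, and
\[
\int_{\Gamma_j}\partial_n(\nabla\cdot\bA)=-k^2\int_{\Gamma_j}\bn\cdot\bA .
\]
\end{lemma}

\begin{proof}
Take $\sigma=1$. There is a regular scalar potential $u$ with source
$\nabla\cdot F$ such that $u-\nabla\cdot\bA$ is constant on each $\Gamma_j$ and
$\int_{\Gamma_j}(\partial_nu+k^2\bn\cdot\bA)=0$. We claim that $u=\nabla\cdot\bA$.

Given $\zeta\in C_c^\infty(\Omega)$, let $z$ solve the scalar problem with source
$\zeta$ and zero data. Then $\nabla z$ is a regular vector potential with source
$\nabla\zeta$, and $\gamma_0\nabla z=(0,-k^2z)$,
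$\gamma_1\nabla z=(0,-\partial_nz)$. Apply \eqref{green2} to the pairs
$(\bA,\nabla z)$ and $(u,z)$ and add. The terms containing $F$ cancel, leaving
\[
\int_\Omega(u-\nabla\cdot\bA)\zeta=
\int_\Gamma z\,(\partial_nu+k^2\bn\cdot\bA)
+\int_\Gamma(\nabla\cdot\bA-u)\,\partial_nz .
\]
On each $\Gamma_j$, both integrands are a constant times a function of mean zero.
The right side therefore vanishes for every $\zeta$.
\end{proof}

We can now extend the main theorem of \cite{VGFG}.

\begin{thm}\label{main}
Let $D$ be a bounded Lipschitz conductor with connected exterior, and let
$\omega\ge0$, $\sigma>0$ and $\Re\eta\ne0$. Let $\bA^{\In},\phi^{\In}$ solve the
Helmholtz equation near $\overline D$ and describe the incident field as in
\eqref{lorenz}. For $U^{\In}=\bA^{\In}$ and for $U^{\In}=\phi^{\In}$, the DPIE with
\[
f=-\gamma_0U^{\In},\qquad b_j=-\pair{\gamma_1U^{\In}}{e_j}
\]
has exactly one solution in $X\times\bbC^N$. The resulting potentials
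$\bA^{\Sc},\phi^{\Sc}$ are regular, do not depend on $\eta$ or $\sigma$, and have
the following properties.
\begin{enumerate}
\item[(a)] They are in the Lorenz gauge. The fields $\bE^{\Sc},\bH^{\Sc}$ given by
\eqref{lorenz} are outgoing, satisfy \eqref{maxwell}, and satisfy \eqref{pec}
almost everywhere. Moreover, $\int_{\Gamma_j}\bn\cdot\bE^{\Sc}=0$ for each $j$.
\item[(b)] For $0\le k\le k_{\max}$, with $C=C(D,\epsilon,\mu,k_{\max})$,
\[
\|(\bA^{\Sc})^*\|+\|(\phi^{\Sc})^*\|+\|(\bE^{\Sc})^*\|+\|(\bH^{\Sc})^*\|
\le C\big(\|\bA^{\In}\|_{C^1(\overline D)}+\|\phi^{\In}\|_{C^1(\overline D)}\big).
\]
\item[(c)] If the incident potentials depend continuously on $\omega\ge0$ in
$C^1(\overline D)$, then the scattered potentials and fields are continuous in
$\omega$ in the norms of (b). In particular, the static solution is the limit of
the time-harmonic ones, for any genus.
\end{enumerate}
\end{thm}

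\begin{proof}
We have $f\in X^1$. By Theorem \ref{invert}, the densities exist, are unique and lie
in $X^1$, so the potentials are regular. They solve boundary value problems in which
$\eta$ does not appear and $\sigma$ only rescales $v$. By Theorem \ref{uniq}, they
are independent of both parameters.

On $\Gamma_j$, the function $\nabla\cdot\bA^{\Sc}$ differs from
$-\nabla\cdot\bA^{\In}$ by a constant. Lemma \ref{divA} shows that
$u=\nabla\cdot\bA^{\Sc}-i\omega\mu\epsilon\phi^{\Sc}$ is a regular potential. Using
the gauge condition for the incident potentials, we find that $u$ is constant on
each $\Gamma_j$ and that
\[
\int_{\Gamma_j}\partial_nu
=\int_{\Gamma_j}\big(k^2\bn\cdot\bA^{\In}+\partial_n\nabla\cdot\bA^{\In}\big)
=\int_{D_j}(k^2+\Delta)\nabla\cdot\bA^{\In}=0 .
\]
Hence $u=0$ by Theorem \ref{uniq}, and \eqref{maxwell} follows from \eqref{lorenz}.
The total potentials satisfy $\bn\times\bA=0$ and $\bn\times\nabla\phi=0$, and so
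also $\bn\cdot\nabla\times\bA=-\Div(\bn\times\bA)=0$. This is \eqref{pec}. The
constraints give
$\int_{\Gamma_j}\bn\cdot\bE^{\Sc}=-\int_{\Gamma_j}\bn\cdot\bE^{\In}=0$, which
completes (a).

For (b) and (c), take $\eta=\sigma=1$. The map $U^{\In}\mapsto(f,b)$ is bounded from
$C^1(\overline D)$ to $X^1\times\bbC^N$. On that space $\cA_k^{-1}$ is continuous
in $k$. By Theorem \ref{known} and \eqref{ident}, the map from $\varphi\in X^1$ to
$(U,dU)$, measured by maximal functions, is bounded and continuous in $k$.
Composing the three maps proves both claims.
\end{proof}

\section{The high frequency regime}\label{hf}

We now consider the scaled DPIE. No smoothness, convexity or nontrapping condition
is added to our assumptions on $D$.

\begin{thm}\label{high}
Fix a real $\eta\ne0$ and let $\sigma=k\ge1$. There is a measurable function
$M:[1,\infty)\to[1,\infty]$, depending only on $D$, such that
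\begin{equation}\label{weak}
\big|\{k\in[1,k_{\max}]:M(k)>t\}\big|\lesssim k_{\max}^3/t
\qquad(t>0,\ k_{\max}\ge1),
\end{equation}
and such that the scalar and vector operators on $X\times\bbC^N$ satisfy
\begin{equation}\label{cond}
\|\cA_k\|\lesssim k,\qquad\|\cA_k^{-1}\|\lesssim M(k).
\end{equation}
The boundary values of the fields in Theorem \ref{main} satisfy, with
$C=C(D,\epsilon,\mu)$,
\begin{equation}\label{fields}
\|\bE^{\Sc}\|+\|\bH^{\Sc}\|\le C\,M(k)\max_\Gamma
\big(k|\bA^{\In}|+|\nabla\bA^{\In}|+k|\phi^{\In}|+|\nabla\phi^{\In}|\big).
\end{equation}
For every $\tau>0$, outside a subset of $[1,\infty)$ of measure at most $\tau$,
\begin{equation}\label{most}
M(k)\lesssim\tau^{-1}k^3(1+\log k)^2 .
\end{equation}
\end{thm}

\begin{proof}
The proof is given in Appendix \ref{appB}.
\end{proof}

Taking $t$ to be a large multiple of $k_{\max}^2$ in \eqref{weak} gives a further
consequence. The inverse is $O(k_{\max}^2)$ on all of $[1,k_{\max}]$ except for a
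set whose measure is any prescribed fraction of $k_{\max}$.

\begin{remark}
The spectral estimate in the proof also applies to the Dirichlet Laplacian in
$\Omega$. It bounds the cut-off resolvent by $O(k^2\log^2k)$ outside a set of
arbitrarily small measure (see the end of Appendix \ref{appB}). For Lipschitz
obstacles in $\bbR^3$, this improves the exponents $15/2$ and $6$ quoted in the
introduction.
\end{remark}

\section{Conclusions}

The DPIE requires neither a smooth boundary, nor a small coupling constant, nor a
regularizing operator. On every Lipschitz conductor with connected exterior, it is
free of spurious resonances exactly when $\Re\eta\ne0$. It is then stable in the
static limit for any genus. For real $\eta\neq0$, its scaled form is polynomially
conditioned outside a set of frequencies of arbitrarily small measure.

We have not shown that the exponent $3$ in \eqref{weak} is optimal, and better
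bounds are to be expected when there is no trapping. Our results also concern the
continuous operators only. In view of \cite{CS}, the convergence of a particular
discretization on a nonsmooth surface needs a separate argument.

\appendix

\section{Proof of the Fredholm property}\label{appA}

We prove Theorem \ref{fred}, using two standard facts.
\begin{enumerate}
\item[(i)] Suppose a bounded operator has a closed invariant subspace. If two of
the operator, its restriction and the induced operator on the quotient are
Fredholm, then so is the third. The index of the operator is the sum of the other
two indices.
\item[(ii)] Suppose $B$ is Fredholm with the same index on $Y_0$ and on a densely
and continuously embedded space $Y_1$. If $y\in Y_0$ and $By\in Y_1$, then
$y\in Y_1$.
\end{enumerate}
In the scalar case, $T-(\frac12+K)$ maps $L^2$ boundedly into $H^1$, continuously
in the parameters. The theorem follows from Theorem \ref{known} and (ii).

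The vector case takes five steps. The intertwining relations \eqref{inter} and
their use on quotient spaces come from the theory of the magnetic dipole operator
\cite{MMP}; see also \cite{CL} for Hodge decompositions of coupled equations.
The additional ingredient is Step 3.

\medskip\noindent
{\em Step 1: the static part.} Let
$\mathsf M\ba=\bn\times(\nabla\times S_0[\ba])^+$ and
\[
T_0(\ba,\rho)=\Big(\mathsf M\ba+i\eta\,\bn\times\nabla_\Gamma S\rho,\ \
(\tfrac12+K)\rho+i\eta\,S\Div(\bn\times\ba)\Big).
\]
Every term of $T-T_0$ contains $S_k$ or $\nabla(S_k-S_0)$. More precisely,
$(T-T_0)\varphi=(\bn\times W,h)$, where $W\in(H^1)^3$ and $h\in H^1$ depend
boundedly on $\varphi\in X$ and continuously on the parameters. Thus $T-T_0$ is
compact on $X$ and bounded from $X$ to $X^1$. It suffices to prove the theorem for
$T_0$.

\medskip\noindent
{\em Step 2: triangular structure.} From \eqref{ident} at $k=0$ we obtain
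\begin{equation}\label{inter}
\mathsf M(\bn\times\nabla_\Gamma u)=\bn\times\nabla_\Gamma(\tfrac12+K)u,\qquad
\Div\mathsf M\ba=(\tfrac12-K')\Div\ba .
\end{equation}
For $\Div\ba\in L^2$, the second identity is
$\Div\mathsf M\ba=-\partial_nS_0[\Div\ba]^+$. By density it holds in $H^{-1}$ for
all $\ba\in L^2_t$. Define
\[
J:H^1\times L^2\to X,\quad J(u,\rho)=(\bn\times\nabla_\Gamma u,\rho),\qquad
\Pi:X\to H^{-1},\quad\Pi(\ba,\rho)=\Div\ba .
\]
Then $\Pi J=0$. Since $\bn\times(\bn\times\nabla_\Gamma u)=-\nabla_\Gamma u$, we have
\begin{equation}\label{tri}
\Pi T_0=(\tfrac12-K')\Pi,\qquad T_0J=JT_1,\qquad
T_1=\begin{pmatrix}\frac12+K&i\eta S\\-i\eta S\Delta_\Gamma&\frac12+K\end{pmatrix}.
\end{equation}

\medskip\noindent
{\em Step 3: $T_1$ is Fredholm of index zero on $H^1\times L^2$.} Put
$\Lambda=S^{-1}(\frac12+K)$. This operator maps $H^1\to L^2$ and $L^2\to H^{-1}$,
and it commutes with complex conjugation. From $KS=SK'$ we get
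$\pair{\Lambda\rho}u=\pair\rho{\Lambda u}$ for $\rho\in L^2$ and $u\in H^1$. Now
\[
T_1=\begin{pmatrix}S&0\\0&S\end{pmatrix}
\begin{pmatrix}\Lambda&i\eta\\-i\eta\Delta_\Gamma&\Lambda\end{pmatrix}.
\]
The left factor is an isomorphism from $L^2\times H^{-1}$ to $H^1\times L^2$. In
the right factor, the {\em off-diagonal} entry $i\eta:L^2\to L^2$ is invertible.
Its Schur complement is $i\Sigma$, where
\[
\Sigma=\eta^{-1}\Lambda^2-\eta\Delta_\Gamma:\ H^1\to H^{-1},\qquad
\Re\pair{\Sigma u}{\overline u}
=\Re\eta\,\big(|\eta|^{-2}\|\Lambda u\|^2+\|\nabla_\Gamma u\|^2\big).
\]
Since $\Re\eta\neq0$, the Lax--Milgram lemma shows that $\Sigma+(\Re\eta)I$ is
invertible. The embedding $H^1\to H^{-1}$ is compact. Hence $\Sigma$, and therefore
$T_1$, is Fredholm of index zero.

\medskip\noindent
{\em Step 4: the index of $T_0$.} By the Poincar\'e inequality, $\nabla_\Gamma$ has
closed range and finite-dimensional kernel. So the same is true of $J$, and $\Pi$
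has closed range of finite codimension.

The space $\ker\Pi/\operatorname{ran}J$ is also finite-dimensional. To see this,
cover $\Gamma$ by finitely many Lipschitz coordinate discs, with a subordinate
Lipschitz partition of unity $\zeta_i$. If $\Div\ba=0$, the planar Poincar\'e lemma
gives $\ba=\bn\times\nabla_\Gamma u_i$ on the $i$th disc, where $u_i$ has mean zero
and $H^1$ norm $\lesssim\|\ba\|$. Then
\[
\ba=\bn\times\nabla_\Gamma\sum_i\zeta_iu_i-\sum_iu_i\,\bn\times\nabla_\Gamma\zeta_i ,
\]
and the last sum depends compactly on $\ba$. The quotient map onto
$\ker\Pi/\operatorname{ran}J$ is thus compact, which proves the claim.

By \eqref{tri}, the closed subspaces $\operatorname{ran}J\subset\ker\Pi\subset X$
are invariant under $T_0$. On $\operatorname{ran}J$, the operator $T_0$ is similar
to $T_1$ taken modulo the finite-dimensional space $\ker J$. The next quotient is
finite-dimensional. On $X/\ker\Pi$, it is similar to the restriction of
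$\frac12-K'$ to an invariant subspace of finite codimension in $H^{-1}$. By (i),
these three operators are Fredholm of index zero, and so is $T_0$.

\medskip\noindent
{\em Step 5: regularity.} The first identity in \eqref{tri} shows that $T_0$ is
bounded on $X^1$; it is affine in $\eta$. If $T_0(\ba,\rho)\in X^1$, the same
identity gives $(\frac12-K')\Div\ba\in L^2$. Then $\Div\ba\in L^2$ by (ii). \qed

\section{Proof of the high frequency bounds}\label{appB}

We first bound $\cA_k^{-1}$ by a resolvent localized near $\Gamma$, and then
estimate that resolvent for most $k$. The reduction to an interior impedance
problem and an exterior Dirichlet problem follows the acoustic theory
\cite[Theorem 2.33]{CGLS}. Rellich identities for vector fields are a standard tool
on Lipschitz domains \cite{MMP}. Weak $L^1$ bounds for resolvents placed between
Hilbert--Schmidt operators are familiar in spectral theory; see \cite{AENSS} and
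the references there.

\subsection{Boundary estimates}

\begin{lemma}\label{rellich}
Let $\kappa\ge1$ and $w=e^{-\kappa\delta}$. Let the vector field $B$ and the scalar
$p$ be smooth in $G$, with maximal functions in $L^2$ and nontangential limits.
Put $F_1=\nabla\times B-\nabla p$ and $F_2=\nabla\cdot B$. Then
\[
\|B\|^2\lesssim\min\big(\|B_t\|^2,\|\bn\cdot B\|^2\big)+\|p\|^2
+\kappa\|w(B,p)\|_G^2+\kappa^{-1}\|w(F_1,F_2)\|_G^2 .
\]
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Choose a real field
$h_0\in C_c^\infty(\bbR^3)^3$ with $h_0\cdot\bn\ge c>0$ on $\Gamma$, and let
$h=w^2h_0$. Then $|\nabla h|\lesssim\kappa w^2$, and differentiation gives
\begin{multline*}
\Re\nabla\cdot\Big(\tfrac12(|B|^2-|p|^2)h-(h\cdot\overline B)B
-p\,h\times\overline B\Big)\\
=\Re\Big((h\times\overline B)\cdot F_1+p\,h\cdot\overline{F_1}
-(h\cdot\overline B)F_2\Big)+O\big(|\nabla h|(|B|^2+|p|^2)\big).
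\end{multline*}
The integral of the right side over $G$ is bounded by the last two terms in the
statement. On $\Gamma$, the normal component of the field on the left has real part
\[
\tfrac12(h_0\cdot\bn)\big(|B_t|^2-|\bn\cdot B|^2\big)
+O\big(|B_t||\bn\cdot B|+|p||B_t|+|p|^2\big).
\]
The divergence theorem and Young's inequality finish the proof.
\end{proof}

In the rest of this subsection, $\sigma=k\ge1$ and $w=e^{-k\delta}$. For a regular
potential $U$ in $G$, possibly with a source, put
\[
m(U)=k^{1/2}\|wU\|_G+k^{-3/2}\|w\Delta U\|_G,\qquad m_1(U)=k^{-1/2}\|w\,dU\|_G .
\]
Let $\gamma_2U=k^{-1}\nabla_\Gamma U$ in the scalar case, and
$\gamma_2U=k^{-1}\bn\cdot\nabla\times U=-k^{-1}\Div(\bn\times U)$ in the vector
case. Thus $\gamma_2U$ depends only on $\gamma_0U$ modulo the span of the $e_j$.

\begin{lemma}\label{apriori}
Every such $U$ satisfies
\begin{equation}\label{R12}
\|\gamma_1U\|\lesssim\|\gamma_0U\|+\|\gamma_2U\|+m(U),\qquad
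\|\gamma_2U\|\lesssim\|\gamma U\|+m(U).
\end{equation}
If $G=\Omega$ and $U$ satisfies \eqref{mdp} with $f=0$, then
\begin{equation}\label{R3}
|v|+\|\gamma U\|\lesssim m(U)+|b| .
\end{equation}
\end{lemma}

\begin{proof}
Green's first identity with $V=w^2\overline U$ gives
\begin{equation}\label{cacc}
m_1^2\lesssim m^2+k^{-1}|\beta(U,\overline U)|,\qquad
k^{-1}|\beta(U,\overline U)|\le\|\gamma_0U\|\,\|\gamma_1U\| .
\end{equation}
Apply Lemma \ref{rellich} with $\kappa=k$. In the scalar case take
$(B,p)=(k^{-1}\nabla U,0)$. In the vector case take first $(B,p)=(U,0)$, and then
$(B,p)=k^{-1}dU$, for which $F_1=-k^{-1}\Delta U$ and $F_2=0$. We obtain
\eqref{R12} with $m+m_1$ in place of $m$. The term $m_1$ is removed by \eqref{cacc}
and Young's inequality.

If $f=0$, then $|\beta(U,\overline U)|\le k|v||b|$, so $m_1^2\lesssim m^2+|v||b|$.
We claim that $|v|\lesssim m+m_1$. In the scalar case this is \eqref{trace} for
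$wU$. In the vector case, let $p=k^{-1}\nabla\cdot U$, which equals $v_j$ on
$\Gamma_j$. By Lemma \ref{divA}, $p$ is regular, and the divergence-free field
$\nabla p-k^{-1}\Delta U$ has zero flux through each $\Gamma_j$. Therefore
\[
\int_\Omega(\nabla p-k^{-1}\Delta U)\cdot\nabla(w^2\overline p)=0,
\quad\text{whence}\quad
\|w\nabla p\|_\Omega\lesssim k\|wp\|_\Omega+k^{-1}\|w\Delta U\|_\Omega .
\]
The claim now follows from \eqref{trace} for $wp$. Thus
$|v|^2\lesssim m^2+|v||b|$, and $|v|\lesssim m+|b|$. Since $\gamma_2U=0$, the first
inequality in \eqref{R12} gives \eqref{R3}.
\end{proof}

Let $Z_F$ be the regular potential in $\Omega$ with source $F$ and zero data in
\eqref{mdp}. Define
\[
r(k)=\sup_{0\ne F\in C_c^\infty(\Omega)}\frac{\|wZ_F\|_\Omega}{\|F/w\|_\Omega},
\qquad M(k)=k+k^2r(k).
\]
Each quotient is continuous in $k$ by Theorem \ref{invert}, so $M$ is lower
semicontinuous. There is one such function in the scalar case and one in the vector
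case. We argue with each separately; the function in Theorem \ref{high} is their
maximum.

\begin{lemma}\label{exterior}
The solution $U$ of the modified Dirichlet problem with data $(f,b)$ satisfies
\[
|v|+\|\gamma U\|\lesssim M(k)\big(\|f\|+|b|\big)+\|\gamma_2U\| .
\]
\end{lemma}

\begin{proof}
Assume $M=M(k)<\infty$. Since $\Delta Z_F=F-k^2Z_F$, estimate \eqref{R3} gives
\[
|v(Z_F)|+\|\gamma Z_F\|\lesssim m(Z_F)\lesssim k^{-3/2}M\|F/w\|_\Omega .
\]
By \eqref{green2},
$\int_\Omega U\cdot F=k\big(b\cdot v(Z_F)-\pair f{\gamma_1Z_F}\big)$.
The functions $F/w$ are dense in $L^2(\Omega)$, so
\begin{equation}\label{mU}
m(U)=2k^{1/2}\|wU\|_\Omega\lesssim M\big(\|f\|+|b|\big).
\end{equation}
Let $U_j$ be the solution with $f=0$ and with $b$ equal to the $j$th unit vector.
By \eqref{mU} and \eqref{R3}, $|v(U_j)|+\|\gamma U_j\|\lesssim M$. Identity
\eqref{green2} for $U$ and $U_j$ reads
\[
v_j(U)=b\cdot v(U_j)-\pair f{\gamma_1U_j}.
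\]
Hence $|v|+\|\gamma_0U\|\lesssim M(\|f\|+|b|)$. Finally, \eqref{R12} and \eqref{mU}
bound $\gamma_1U$.
\end{proof}

\noindent\textbf{Proof of \eqref{cond} and \eqref{fields}.}
For real $k$ we have $|g_k|=g_0$ and $|\nabla(g_k-g_0)|\le2kg_0$. Theorem
\ref{known} at $k=0$ then gives
\begin{equation}\label{crude}
k\|S_k[\rho]^*\|+\|(\nabla S_k[\rho])^*\|\lesssim k\|\rho\| .
\end{equation}
So $\|T\|\lesssim k$. Using \eqref{ident} in the scalar case, we also get
$\|\cB\cD e_j\|\lesssim k$. Thus $\|\cA_k\|\lesssim k$.

Next let $\cA_k^t(\psi,c)=(g,-b')$, with $V$ as in \eqref{At}. By Lemma
\ref{imped}, $\|\gamma^-V\|\lesssim\|g\|$. Green's representation and \eqref{crude}
give $\|(V|_D)^*\|\lesssim k\|g\|$. Integrating the first inequality in
\eqref{layer} against $2ke^{-2kt}\,dt$, we find $m(V|_D)\lesssim k\|g\|$. Hence
$\|\gamma_2^-V\|\lesssim k\|g\|$ by \eqref{R12}. In $\Omega$, the potential $V$
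solves \eqref{mdp} with
\[
f=\gamma_0^-V,\qquad v=-c,\qquad b_j=\pair{\gamma_1^-V}{e_j}+b_j',
\]
and $\gamma_2^+V=\gamma_2^-V$. Since $\psi=[\gamma_1V]$ and $M\ge k$, Lemma
\ref{exterior} gives $\|\psi\|+|c|\lesssim M(\|g\|+|b'|)$. An operator and its
transpose have the same norm, so \eqref{cond} follows.

For \eqref{fields}, apply Lemma \ref{exterior} to $U=\bA^{\Sc}$ and $U=\phi^{\Sc}$.
In each case
\[
k\big(\|f\|+|b|+\|\gamma_2U\|\big)\lesssim
\max_\Gamma\big(k|U^{\In}|+|\nabla U^{\In}|\big).
\]
On $\Gamma$, the fields are bounded pointwise by a constant times the sum of
$k(|\gamma U|+|\gamma_2U|)$ over the two potentials. \qed

\subsection{The spectral measure near the boundary}

In the scalar case, let $\cV$ consist of the functions in $H^1(\Omega)$ that are
constant on each $\Gamma_j$. In the vector case, let it consist of the fields in
$H_0(\operatorname{curl},\Omega)\cap H(\operatorname{div},\Omega)$ with zero flux
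through each $\Gamma_j$. The form $\|dU\|_\Omega^2$ is closed on $\cV$. It defines
a self-adjoint operator $\cL\ge0$ in $L^2(\Omega)$, which acts as $-\Delta$.
Multiplication by a bounded Lipschitz function equal to $1$ on $\Gamma$ preserves
$\cV$.

\begin{lemma}\label{resolvent}
If $\Re k\ge0$ and $\Im k>0$, then $Z_F=-(\cL-k^2)^{-1}F$.
\end{lemma}

\begin{proof}
The boundary conditions and the exponential decay give $Z=Z_F\in\cV$. We must show
that $\int_\Omega dZ\cdot dV=-\int_\Omega\Delta Z\cdot V$ for $V\in\cV$. In the
scalar case the boundary term is $\sum_jV|_{\Gamma_j}\int_{\Gamma_j}\partial_nZ=0$.

In the vector case, Lemma \ref{divA} shows that $\nabla\cdot Z\in H^1(\Omega)$.
Hence $\nabla\times\nabla\times Z=\nabla\nabla\cdot Z-\Delta Z$ is in
$L^2(\Omega)$, and both terms can be integrated by parts. The boundary term from the
curl vanishes because $V\in H_0(\operatorname{curl},\Omega)$. The one from the
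divergence vanishes because $\nabla\cdot Z$ is constant on each $\Gamma_j$ and $V$
has zero flux.
\end{proof}

\begin{lemma}\label{HS}
Let $1\le\theta\le\kappa$ and $w=e^{-\theta\delta}$, and let $P$ be the spectral
projection of $\cL$ on $[0,8\kappa^2]$. Then the Hilbert--Schmidt norm of $wP$
satisfies $\|wP\|_{HS}^2\lesssim\kappa^3/\theta$.
\end{lemma}

\begin{proof}
We first show that, for $V\in\cV$ and $0<s\le\min(1,\operatorname{diam}D)$,
\begin{equation}\label{thin}
\int_{\Omega\cap\{\delta<s/\kappa\}}|V|^2\lesssim
s\big(\|V\|_\Omega^2+\kappa^{-2}\|dV\|_\Omega^2\big).
\end{equation}
In the scalar case this follows from \eqref{layer} and \eqref{trace}. In the vector
case, it is enough to consider $V\in(\cL+1)^{-1}C_c^\infty(\Omega)$, since these
fields are dense in $\cV$. They are regular by Lemma \ref{resolvent}, so Lemma
\ref{rellich} gives
\[
\|\bn\cdot V\|^2\lesssim\kappa\|V\|_\Omega^2+\kappa^{-1}\|dV\|_\Omega^2 .
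\]
The field $W=1_\Omega V+\nabla S_0[\bn\cdot V]$ lies in $L^2(\bbR^3)$. By
\eqref{extend} and Plancherel's theorem, $W\in H^1(\bbR^3)$ and
$\|\nabla W\|_{\bbR^3}=\|dV\|_\Omega$. Taking its trace from $D$, we find
$\|W\|\lesssim\|\bn\cdot V\|$. Now apply the first inequality in \eqref{layer} to
$\nabla S_0[\bn\cdot V]$ and the second to $W$. This proves \eqref{thin}.

Let $Q=\cL/(8\kappa^2)$, which is a contraction on $\operatorname{ran}P$. For
$U\in\operatorname{ran}P$, testing $\cL U$ against $w^2U\in\cV$ gives
$\kappa^{-2}\|d(wU)\|_\Omega^2\lesssim\|wU\|_\Omega^2+\|wQU\|_\Omega^2$.
By \eqref{thin} for $wU$, we can fix $s$, depending only on $D$, so that
\begin{equation}\label{quarter}
\int_{\Omega\cap\{\delta<s/\kappa\}}|wU|^2\le
\tfrac14\big(\|wU\|_\Omega^2+\|wQU\|_\Omega^2\big).
\end{equation}
If $x\in\Omega$ and $\delta(x)\ge s/\kappa$, the interior elliptic estimate on the
ball of radius $s/\kappa$ about $x$ gives
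\begin{equation}\label{point}
|U(x)|^2\lesssim\kappa^3\big(\|U\|_\Omega^2+\kappa^{-4}\|\Delta U\|_\Omega^2\big)
\lesssim\kappa^3\|U\|_\Omega^2 .
\end{equation}

Take any finite orthonormal family $(U_i)$ in $\operatorname{ran}P$, and put
\[
a_l=\sum_i\|wQ^lU_i\|_\Omega^2,\qquad a=\sup_{l\ge0}a_l .
\]
The number $a$ is finite, being at most the size of the family. By \eqref{point}
and Bessel's inequality, $\sum_i|(Q^lU_i)(x)|^2\lesssim\kappa^3$ when
$\delta(x)\ge s/\kappa$, uniformly in $l$ and in the family. Also
$\int_\Omega w^2\lesssim1/\theta$. Together with \eqref{quarter}, these facts give
\[
a_l\le\tfrac14(a_l+a_{l+1})+C\kappa^3/\theta .
\]
Hence $a\le\frac12a+C\kappa^3/\theta$, and $a_0\le2C\kappa^3/\theta$. Taking the
supremum over all families proves the lemma.
\end{proof}

\begin{lemma}\label{weaktype}
With $\theta,\kappa,w$ as in Lemma \ref{HS}, put
$R(k)=\liminf_{l\to\infty}\|w(\cL-k^2-i/l)^{-1}w\|$, where $l$ runs through the
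positive integers. For all $s>0$,
\[
\big|\{k\in[\kappa,2\kappa]:R(k)>s+\kappa^{-2}\}\big|
\lesssim\frac{\kappa^2}{\theta s}.
\]
\end{lemma}

\begin{proof}
For $\lambda\in[\kappa^2,4\kappa^2]$ and $y>0$, the operator
$w(I-P)(\cL-\lambda-iy)^{-1}w$ has norm at most $\kappa^{-2}$. The remaining part
of the weighted resolvent is
\[
\Phi_y(\lambda)=\int\frac{d\nu(\lambda')}{\lambda'-\lambda-iy},\qquad
\nu(E)=w\,1_E(\cL)P\,w .
\]
The operators $\nu(E)$ are positive, so $\|\nu(E)\|_{HS}\le\operatorname{tr}\nu(E)$.
Thus $\nu$ is a measure with values in the Hilbert space of Hilbert--Schmidt
operators, and its total variation is at most $\|wP\|_{HS}^2$.

Let $p_y$ be the Poisson kernel and $\mathcal H$ the Hilbert transform. Then
$\Phi_y=\pi(i-\mathcal H)(p_y*\nu)$. The Hilbert transform is of weak type $(1,1)$
on functions with values in a separable Hilbert space, with an absolute constant
\cite[Chapter II, \S5]{Stein}. Consequently, uniformly in $y$,
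\[
\big|\{\lambda:\|\Phi_y(\lambda)\|_{HS}>s\}\big|
\lesssim s^{-1}\|wP\|_{HS}^2\lesssim\frac{\kappa^3}{\theta s}.
\]
By Fatou's lemma, the same bound holds for the set where
$\liminf_l\|\Phi_{1/l}(\lambda)\|_{HS}>s$. The change of variable $\lambda=k^2$
divides the measure by at least $2\kappa$.
\end{proof}

\noindent\textbf{Proof of \eqref{weak} and \eqref{most}.}
Take $\theta=\kappa$ and $k\in[\kappa,2\kappa]$. By Theorem \ref{invert}, the
potential $Z_F$ at wavenumber $(k^2+i/l)^{1/2}$ converges pointwise in $\Omega$ to
the one at wavenumber $k$. Since $e^{-k\delta}\le e^{-\kappa\delta}$, Lemma
\ref{resolvent} and Fatou's lemma give $r(k)\le R(k)$.

If $t\ge12\kappa$ and $M(k)>t$, then $r(k)>t/(8\kappa^2)+\kappa^{-2}$. Lemma
\ref{weaktype} therefore gives
\begin{equation}\label{dyadic}
\big|\{k\in[\kappa,2\kappa]:M(k)>t\}\big|\lesssim\kappa^3/t .
\end{equation}
For $t<12\kappa$ this holds trivially, since the left side is at most $\kappa$.
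Summing over $\kappa=2^j\le k_{\max}$ proves \eqref{weak}. For \eqref{most}, use
\eqref{dyadic} with $\kappa=2^j$ and $t=C\tau^{-1}2^{3j}(j+1)^2$, $j\ge0$. If $C$
is large enough, the exceptional sets have total measure at most $\tau$. This
completes the proof of Theorem \ref{high}. \qed

\medskip
Lemmas \ref{HS} and \ref{weaktype} hold, with the same proofs, for the Dirichlet
Laplacian in $\Omega$. Indeed, its form domain $H_0^1(\Omega)$ is contained in the
scalar space $\cV$ and is preserved by multiplication by $w$. Taking $\theta=1$,
$\kappa=2^j$ and $s=C\tau^{-1}2^{2j}(j+1)^2$ gives the bound $O(k^2\log^2k)$ on the
cut-off resolvent stated in Section \ref{hf}.

\end{document}
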